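\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\xh}{\widehat{x}}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Coated scatterers of general shape]{Determination of a coated electromagnetic scatterer of general shape and its impedance by a single far-field pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, at any fixed wave number, one electric far-field pattern determines a piecewise smooth obstacle of arbitrary shape together with its variable positive surface impedance. The incident field can be almost any superposition of two plane waves. If the impedance is a known constant different from the wave number, almost any single plane wave determines an arbitrary Lipschitz obstacle. In both results the exceptional null set depends on the true scatterer but not on the competing one. The proofs rest on a rigidity principle: a surface on which the total field satisfies an impedance condition cannot move with the incident wave.
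\end{abstract}
\maketitle

\section{Introduction and Main Results}

Time-harmonic electric and magnetic fields with wave number $k>0$ obey Maxwell's equations
\begin{equation}\label{maxwell}
\nabla\times E-ikH=0,\qquad \nabla\times H+ikE=0 .
\end{equation}
By an \emph{obstacle} we mean a nonempty bounded open set $D\subset\R^3$ with Lipschitz boundary and connected exterior $D^e:=\R^3\setminus\ov D$. It may have several components. When an entire solution $(E^{in},H^{in})$ of \eqref{maxwell} meets a coated obstacle, the total field $(E,H)=(E^{in}+E^{sc},H^{in}+H^{sc})$ solves \eqref{maxwell} in $D^e$ and satisfies
\begin{align}
&\nu\times(\nabla\times E)+i\lambda\,\nu\times(\nu\times E)=0\quad\text{on }\partial D,\label{bc}\\
&H^{sc}\times x-|x|E^{sc}\to0\quad\text{as }|x|\to\infty .\label{sm}
\end{align}
Here $\nu$ is the outward unit normal and $\lambda$ is the impedance. The electric far-field pattern $E^\infty$ is defined by
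\[
E^{sc}(x)=\frac{e^{ik|x|}}{|x|}\Big(E^\infty(\xh)+O(|x|^{-1})\Big),\qquad \xh=x/|x|\in\Sp .
\]

We ask whether the far-field pattern of one incident field determines $D$ and $\lambda$. A pair $(D,\lambda)$ is called \emph{admissible} if $\lambda\in L^\infty(\partial D;\C)$, $\operatorname{ess\,inf}\Re\lambda>0$, and both $\partial D$ and $\lambda$ are $C^\infty$ outside a closed subset of $\partial D$ of area zero. Two kinds of incident fields will be used.
\begin{enumerate}
\item[(I)] \textbf{Superpositions of two plane waves:}
\[
E^{in}(x)=p_1e^{ikx\cdot d_1}+p_2e^{ikx\cdot d_2},\qquad d_j\in\Sp,\quad p_j\in\C^3,\quad p_j\cdot d_j=0 .
\]
The direction $d_1$ is fixed arbitrarily, and the parameter is $\theta=(d_2,p_1,p_2)$. Only the far-field pattern of the sum is measured.
\item[(II)] \textbf{Plane waves:}
\[
E^{in}(x)=pe^{ikx\cdot d},\qquad d\in\Sp,\quad p\in\R^3,\quad p\cdot d=0,
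\]
with parameter $\theta=(d,p)$.
\end{enumerate}
``For almost every $\theta$'' means: for almost every direction ($d_2$ or $d$) and, for each such direction, for almost every choice of the polarization vectors. Our main results are the following.

\begin{theorem}\label{thm1}
Let $k>0$ and $d_1\in\Sp$, and let $(D,\lambda)$ be admissible. For almost every incident field of type {\rm(I)}, every admissible pair $(D',\lambda')$ with the same electric far-field pattern as $(D,\lambda)$ has the following properties.
\begin{enumerate}
\item[(i)] $D'\subset D$, and $\lambda'=\lambda$ if $D'=D$.
\item[(ii)] If $\lambda'$ is real-valued, then $D'=D$ and $\lambda'=\lambda$.
\end{enumerate}
\end{theorem}

Thus uniqueness holds in the class of all admissible pairs with positive impedance. For complex impedances the data still single out $(D,\lambda)$, as the consistent pair with the largest obstacle.

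\begin{theorem}\label{thm2}
Let $k>0$, let $\lambda>0$ be a constant with $\lambda\ne k$, and let $D$ be any obstacle. For almost every plane wave {\rm(II)}, no other obstacle with impedance $\lambda$ has the same electric far-field pattern as $D$.
\end{theorem}

Known uniqueness theorems for one electromagnetic far-field pattern restrict the shapes of both obstacles. They cover balls \cite{Kr}, perfectly conducting polyhedra \cite{Liu08} and certain impedance polyhedra \cite{DLZZ}. Our starting point is the paper of Hu, Vashisth and Yang \cite{HVY}, who treated convex polyhedra with constant impedance by a reflection principle and pointed out that general shapes remain open. (A claim for general shapes appears in the earlier preprint \cite{GL}. We make no use of it.) Theorem \ref{thm2} removes the geometric hypotheses of \cite{HVY} for almost every plane wave, and Theorem \ref{thm1} recovers an unknown coating as well.

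Recent work in acoustics shows that uniqueness for general shapes can fail for a prescribed wave. Wu and Yang \cite{WY} and Yin \cite{Yin} constructed distinct sound-soft obstacles with the same far-field pattern. Diao, Liu and Tao \cite{DLT} proved uniqueness for impedance polyhedra and gave counterexamples for all three classical boundary conditions, among them smooth strictly convex bodies with variable positive impedance.

Liu \cite{Liu24} showed that almost every acoustic plane wave separates two obstacles fixed in advance; see also \cite{APSS} on random measurements. Separation of fixed pairs does not give uniqueness, because there are uncountably many competitors and each has its own null set. In our theorems a single null set serves for all competitors, with no bound on their size, topology or number of parameters.

Theorem \ref{thm1} depends on the vector nature of the field. If a total acoustic field $u$ has no zero on a smooth absorbing boundary, every slightly larger obstacle reproduces the data with the complex impedance $i\partial_\nu u/u$. In contrast, \eqref{bc} implies the equation $(\nu\times E)\cdot(\nu\times H)=0$, which does not contain $\lambda$. We study the surfaces on which it holds. If such a surface moved with $\theta$, then after complexifying $\theta$ we could follow it to the far zone, where the different oscillations of the incident and scattered fields rule it out.

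Several ingredients are borrowed. The observation that an exposed boundary lies in an analytic set is used in \cite{HNS}, and the conjugate field is used as a second solution in \cite{Gi}. Lemma \ref{lem:cont} is a version of the cross theorems of Hartogs and Siciak. Lemma \ref{lem:dipole} adapts the singular source method of Isakov and of Kirsch and Kress \cite{KK}. Incident fields of type (I) are familiar from phaseless scattering \cite{ZZ}.

Section \ref{sec2} treats the forward problem and the analytic extension of its solutions. The rigidity principle is stated and proved in Section \ref{sec3}. In Section \ref{sec4} we deduce Theorems \ref{thm1} and \ref{thm2} and discuss their scope.

\section{The Forward Problem and Analytic Extension}\label{sec2}

The dot and cross products are extended bilinearly to $\C^3$. We write $F=(E,H)$. The \emph{Cauchy data} of $F$ on an oriented surface are
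\[
e:=(\nu\times E)\times\nu,\qquad h:=\nu\times H .
\]
With $\eta:=\lambda/k$, condition \eqref{bc} reads $h=\eta e$. Solutions are required to be square integrable on bounded parts of $D^e$, with $e,h\in L^2(\partial D)$. We use three standard facts.

\begin{enumerate}
\item[(F1)] Such a solution belongs to $H^{1/2}$ near $\partial D$ \cite{Co}. After subtracting a volume potential its components are harmonic. By \cite[\S5]{JK}, it therefore has nontangential limits almost everywhere and a nontangential maximal function in $L^2(\partial D)$.
\item[(F2)] If $e=h=0$ on an open piece of a surface, the field vanishes identically. Indeed, its extension by zero solves \eqref{maxwell} and is therefore analytic.
\item[(F3)] The solution is continuous up to those parts of $\partial D$ where $\partial D$ and $\lambda$ are smooth. There $e$ solves the elliptic system $\operatorname{Curl}e=ik\,\nu\cdot H$, $\operatorname{Div}(\eta e)=ik\,\nu\cdot E$. Alternating its regularity estimates with the div--curl estimates in $D^e$ gives $F\in H^1$ and then $F\in H^2$ locally.
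\end{enumerate}

\begin{lemma}\label{lem:est}
Let $D$ be a bounded Lipschitz open set, and let $\varrho:=(\eta-1)/(\eta+1)$ satisfy $|\varrho|\le\varrho_0<1$. Every solution of the scattering problem satisfies
\[
|F^{sc}(x)|\le C\sup_{\partial D}|F^{in}|,\qquad x\notin\ov D,
\]
where $C$ depends only on $k$, $\varrho_0$, an upper bound for the area of $\partial D$ and a lower bound for $\operatorname{dist}(x,\partial D)$. If $D$ is an obstacle, a solution exists.
\end{lemma}

\begin{proof}
Let $e,h$ be the Cauchy data of a radiating field. Its outward energy flux $-\Re\int_{\partial D}e\cdot\ov h$ is nonnegative, so $\|e+h\|\le\|e-h\|$ in $L^2(\partial D)$. For the scattered field, the boundary condition takes the form
\[
(e-h)+\varrho\,(e+h)=g,\qquad |g|\le C|F^{in}| .
\]
Hence $\|e\pm h\|\le\|g\|/(1-\varrho_0)$, and the Stratton--Chu formula gives the estimate. For $\eta=1$ the problem is solvable for every tangential $g\in L^2$ \cite{CCM}; on a general Lipschitz domain the compact embedding needed in the variational proof is supplied by \cite{Co}. So $e-h\mapsto e+h$ is an everywhere defined contraction, and a Neumann series gives existence in general.
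\end{proof}

From now on $(D,\lambda)$ is the true scatterer of Theorem \ref{thm1} or \ref{thm2}. Let $Q:=\{d\in\C^3:d\cdot d=1\}$. This quadric is doubly ruled, and any two of its points are joined by a chain of complex lines lying in $Q$. For $d\in Q$ and $p\in\C^3$ put
\[
P(d,p):=\big((d\times p)\times d,\ d\times p\big).
\]
If $p\cdot d=0$, then $P=(p,q)$ with $q:=d\times p$. Let $F(x;d,p)$ be the total field for the incident wave $P(d,p)e^{ikx\cdot d}$. It is holomorphic in $d$ and linear in $p$. The total field for the parameter $\theta$ is denoted by $F_\theta$.

Write $x=r\xh$ and $s=1/r$. The function $|x-y|-r=(\sqrt{1-2s\,\xh\cdot y+s^2|y|^2}-1)/s$ is holomorphic at $s=0$. The Stratton--Chu formula therefore gives the Atkinson--Wilcox representation (cf. \cite{Wi})
\begin{equation}\label{far}
F(x;d,p)=e^{ikx\cdot d}P(d,p)+e^{ikr}S(s,\xh;d,p),\qquad |S|\le C|s|\,e^{C|d|}|p| .
\end{equation}
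Here $S$ is holomorphic for small complex $s$, for $\xh$ in a connected neighborhood $U$ of $\Sp$ in $Q$, and for all $(d,p)\in Q\times\C^3$. Moreover $S=s\,(E^\infty,\xh\times E^\infty)+O(s^2)$, and $E^\infty$ is holomorphic in $\xh$ on all of $Q$.

For real $d$ and real $p\perp d$ with $p\ne0$, the optical theorem and (F2) give
\begin{equation}\label{optical}
\frac{4\pi}{k}\Im\big(p\cdot E^\infty(d;d,p)\big)=\int_{\Sp}|E^\infty|^2+\int_{\partial D}\Re\eta\,|e|^2>0 .
\end{equation}

The fields may extend into $D$, possibly as multivalued functions. Consider the germs, at points of $\R^3$, of maps holomorphic on $B\times Q\times\C^3$, where $B$ is a ball in $\C^3$ about the point. Let $X$ be the connected component of this space of germs which contains the germs of $F$ at the points of $D^e$. It is a connected real-analytic manifold with a local diffeomorphism to $\R^3$, and it is second countable by the Poincar\'e--Volterra theorem. We regard $D^e$ as a subset of $X$, and each $F(\cdot;d,p)$ as a solution of \eqref{maxwell} on $X$.

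\begin{lemma}\label{lem:cont}
For almost every $\theta$, every path in $\R^3$ which starts in $D^e$, and along which $F_\theta$ can be continued analytically, lifts to $X$.
\end{lemma}

\begin{proof}
Let $\theta$ range over $\Theta=Q\times\C^3\times\C^3$ in case (I) and over $\Theta=Q\times\C^3$ in case (II). Fix $z\in X$ and expand $F_\theta$ at $z$ into homogeneous polynomials $f_n(y;\theta)$ of degree $n$. The functions
\[
u_n(\theta):=\frac1n\log^+\max_{y\in\C^3,\,|y|\le1}|f_n(y;\theta)|
\]
are plurisubharmonic. By Cauchy's estimates they are locally uniformly bounded, and $u:=\limsup u_n$ is bounded on all of $\Theta$. The number $e^{-u(\theta)}$ is the largest radius, not exceeding $1$, of a complex ball about $z$ to which $F_\theta$ extends.

The upper regularization $u^*$ is plurisubharmonic and bounded. So it is constant on complex lines, and hence equal to a constant $-\log\rho$. By Hartogs' lemma the series $\sum f_n$ converges locally uniformly on $\{|y|<\rho\}\times\Theta$, so the real ball of radius $\rho$ about $z$ lifts to $X$. By the theorem of Bedford and Taylor \cite{BT}, $u=u^*$ outside a pluripolar set, and such a set meets the physical parameters in a null set.

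Discard these null sets for all $z$ in a countable dense subset of $X$. If $F_\theta$ continues along a compact path, its radii are at least some $2\varepsilon>0$ along the path. Then the ball of radius $\varepsilon$ about each lifted point of the path also lifts. Hence the whole path lifts.
\end{proof}

\begin{lemma}\label{lem:dipole}
Let $K\subset\ov D$ be compact, let $x\in\R^3\setminus(D\cup K)$, and let $\ell\ne0$ be a linear form on $\C^6$. Let $A$ be a set of parameters such that
\[
|\ell(F^{in}(x))|\le C\sup_K|F^{in}|
\]
for all linear combinations $F^{in}$ of the incident fields with $\theta\in A$. Then $A$ is a null set. In particular, for $x\in D^e$ the vectors $F(x;d,p)$, $d\in\Sp$, $p\in\C^3$, span $\C^6$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem there is a vector measure $\mu$ on $K$ such that the functional $\Lambda(G):=\ell(G(x))-\int G\cdot d\mu$ annihilates these incident fields. If $A$ is not null, analyticity in $\theta$ shows that $\Lambda$ annihilates all plane waves.

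Let $G_y$ be the field of an electric or magnetic dipole at $y$ with a fixed moment. Then $y\mapsto\Lambda(G_y)$ is a radiating solution of the Helmholtz equation in the connected set $D^e\setminus\{x\}$. Its far-field pattern consists of values of $\Lambda$ on plane waves. So it vanishes by Rellich's lemma, and $\ell(G_y(x))$ stays bounded as $y\to x$ in $D^e$.

Put $\omega=(x-y)/|x-y|$. The leading term of $G_y(x)$ is a nonzero constant times $|x-y|^{-3}(3\omega\omega^T-I)$ applied to the moment. It occurs in $E$ for an electric dipole and in $H$ for a magnetic dipole. The matrix has eigenvalues $2,-1,-1$, so $\ell=0$, a contradiction.

If $\ell$ annihilates all the vectors $F(x;d,p)$, then the hypothesis holds for all parameters, with $K=\partial D$, by Lemma \ref{lem:est}. This proves the last assertion.
\end{proof}

\section{Rigidity Principle for Impedance Surfaces}\label{sec3}

A \emph{patch} is an oriented Lipschitz graph over a disc, lying in $X$. In case (II) we put $a:=\lambda/k$, so that $a>0$ and $a\ne1$. For $F=(E,H)\in\C^6$ and $n\in\C^3$ define
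\begin{align*}
\Phi(F,n)&:=(n\times E)\cdot(n\times H),\\
\Psi(F,n)&:=a^2(n\times E)\cdot(n\times E)-(n\times H)\cdot(n\times H).
\end{align*}
Every impedance condition implies $\Phi(F,\nu)=0$. The condition $h=ae$ also implies $\Psi(F,\nu)=0$. For $p\cdot d=0$ we have
\begin{equation}\label{PhiP}
\Phi(P(d,p),n)=-(n\cdot p)(n\cdot q),
\end{equation}
and this vanishes for all such $p$ only if $n\parallel d$.

\begin{theorem}\label{thm:rigid}
The following holds for almost every $\theta$.
\begin{enumerate}
\item[(a)] In case {\rm(I)}, there is no smooth patch in $D^e$ on which $\Phi(F_\theta,\nu)\equiv0$. If $F_\theta$ satisfies $h=\eta'e$ on a smooth patch in $X$, with $\eta'$ real and continuous, then so does every $F(\cdot;d,p)$.
\item[(b)] In case {\rm(II)}, if $F_\theta$ satisfies $h=ae$ almost everywhere on a patch in $X$, then so does every $F(\cdot;d,p)$.
\end{enumerate}
\end{theorem}

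We begin with some elementary remarks. Call a subset of $X$ \emph{thin} if it lies in the zero set of an analytic function $f\not\equiv0$, which we may take to be real. A thin set is covered by countably many connected orientable analytic surfaces $\Sigma_i$, namely pieces of the sets $\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\}$.

Suppose that a patch $\Gamma$ lies in this thin set, up to a set of area zero. We call $\Sigma_i$ a \emph{carrier} of $\Gamma$ if $\Gamma\cap\Sigma_i$ has positive area. Almost every point of $\Gamma$ lies on a carrier with the same tangent plane. An analytic identity in $x$ and $\nu$ which holds on a subset of $\Sigma_i$ of positive area holds on all of $\Sigma_i$. We always list each $\Sigma_i$ with both of its orientations.

Next, let $M$ be a real-analytic manifold, and consider a countable union of locally analytic subsets of $X\times M$ of dimension at most $\dim M+1$. By Sard's theorem, its slice over almost every point of $M$ has area zero.

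\begin{lemma}\label{lem:lin}
Let $W\subset\C^2\times\C^2$ be a complex subspace whose elements $(e,h)$ all satisfy $e\wedge h=0$ and $\Im(\ov e\cdot h)=0$. If $W$ contains $(e_0,\eta'e_0)$ with $e_0\ne0$ and $\eta'\in\R$, then $h=\eta'e$ on $W$.
\end{lemma}

\begin{proof}
Replacing $h$ by $h-\eta'e$, we may assume $\eta'=0$. Apply the two conditions to $(e+te_0,h)$ for all $t\in\C$. This gives $e_0\wedge h=0$ and $\ov{e_0}\cdot h=0$, so $h=0$.
\end{proof}

Note that $e\wedge h=0$ is the same as $\Phi(F,\nu)=0$.

\subsection{Variation of the polarization}

Fix the directions, with $d_2\ne\pm d_1$ in case (I). Let $V$ be the space of polarizations $v=(p_1,p_2)$ in case (I) and $v=p$ in case (II). Write $F_v$ for the total field.

\begin{lemma}\label{lem:pol}
The following holds for almost every $v\in V$.
\begin{enumerate}
\item[(a)] In case {\rm(I)}, if $\Phi(F_v,\nu)=0$ on a smooth patch $\Gamma$, then $\Phi(F_u,\nu)=0$ on $\Gamma$ for all $u\in V$. If $F_v$ satisfies $h=\eta'e$ on $\Gamma$, with $\eta'$ real and continuous, then so does every $F_u$.
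\item[(b)] In case {\rm(II)}, if $F_v$ satisfies $h=ae$ almost everywhere on a patch $\Gamma$, then so does every $F_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We call a patch as in (a) or (b) a \emph{$v$-patch}. Put $P_j=P(d_j,p_j)=(p_j,q_j)$ and $G:=e^{-ikx\cdot d_1}F_v$. In case (II) let $d_1=d$, $p_1=p$ and $P_2=0$, and omit the variable $w_1$ below. For large $r$, formula \eqref{far} gives
\begin{equation}\label{G}
\begin{gathered}
G=P_1+w_1P_2+w_2S,\qquad \ov G=\ov P_1+w_1^{-1}\ov P_2+w_2^{-1}\ov S,\\
w_1:=e^{ikx\cdot(d_2-d_1)},\qquad w_2:=e^{ik(r-x\cdot d_1)},
\end{gathered}
\end{equation}
where $S$ now belongs to the field $F_v$.

We identify $V$ with $\R^N$, where $N=8$ or $N=2$. Both $G$ and $\ov G$ are linear in $v\in\R^N$, and we extend them linearly to $v\in\C^N$. Then $p_j$ and $\ov p_j$ are independent variables in case (I), whereas $\ov p=p$ in case (II). On a $v$-patch, the normal $n=\nu$ is almost everywhere a zero of
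\begin{equation}\label{forms}
\Phi(G,n),\qquad \Phi(\ov G,n),\qquad\text{and in case (II) also}\quad\Psi(G,n).
\end{equation}

\medskip
\emph{Step 1. There is a polynomial $R(x,v)\not\equiv0$ in $G$, $\ov G$ and their first derivatives which vanishes on every $v$-patch.}

Consider case (I), and the space of $1$-jets at a point of pairs $(G,G')$ of $\C^6$-valued functions. Let $\mathcal O$ be the set of jets with two properties. First, the conics $\Phi(G,\cdot)=0$ and $\Phi(G',\cdot)=0$ meet transversally in four points of $\C P^2$. Second, each of the four resulting line fields $n(x)$ satisfies $n\cdot(\nabla\times n)\ne0$ at the point. The set $\mathcal O$ is Zariski open.

The jet of $(G,\ov G)$ at a point of a $v$-patch is not in $\mathcal O$. Otherwise one of the four fields would be normal to the patch near that point. The form $n\cdot dx$ and its differential would then restrict to zero on the patch, which means $n\cdot(\nabla\times n)=0$.

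We claim that the jet of the incident part $(P_1+w_1P_2,\ \ov P_1+w_1^{-1}\ov P_2)$ lies in $\mathcal O$ for some complex $(v,w_1)$. Take $\ov p_1=0$ and generic $p_1,p_2,\ov p_2$. By \eqref{PhiP}, the second conic consists of the fixed lines $n\cdot\ov p_2=0$ and $n\cdot\ov q_2=0$, which meet at $d_2$. As $w_1\to\infty$, the first conic tends to $(n\cdot p_1)(n\cdot q_1)=0$. For large $w_1$ there are thus four simple intersection points $n(w_1)$, all different from $d_2$.

None of these points is constant in $w_1$. A constant one would be a zero of $\Phi(P_2,\cdot)$, which vanishes on the two fixed lines only at $d_2$. So for generic large $w_1$, the vector $n\times dn/dw_1$ is a nonzero multiple of $\ov p_2$ or $\ov q_2$. Hence
\[
n\cdot(\nabla\times n)=-ikw_1\,(d_2-d_1)\cdot(n\times dn/dw_1)\ne0,
\]
which proves the claim.

Choose a polynomial which vanishes outside $\mathcal O$ but not at this jet. Let $R$ be its value on the jet of $(G,\ov G)$. As $r\to\infty$, the function $R$ differs by $o(1)$ from a nonzero polynomial in $v$ and $w_1^{\pm1}$. Thus $R\not\equiv0$.

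In case (II) write $G=(E,H)$ and put
\[
A:=aE-iH,\qquad A':=a\ov E-i\ov H,\qquad R:=(A\times A')\cdot(A\times A').
\]
Let $\tau_1,\tau_2,\nu$ be a positively oriented orthonormal frame. If $h=ae$, then $A$ and $A'$ are both orthogonal to the null vector $\tau_1+i\tau_2$. So $A\times A'$ is a multiple of this vector, and $R=0$.

Suppose that $R\equiv0$. Put $A_0:=ap-iq$ and $\sigma:=aE^\infty-i\xh\times E^\infty$. Along a ray with $\xh\ne d$, the function $r^2R$ equals a Laurent polynomial in $w_2$ up to $o(1)$. Its coefficient of $w_2^2$ must vanish:
\[
0=(\sigma\times A_0)\cdot(\sigma\times A_0)=\big(d\cdot(\sigma\times A_0)\big)^2+(a^2-1)(d\cdot\sigma)^2\,p\cdot p .
\]
Since $p\cdot p$ is not the square of a rational function of $p$, both terms vanish. So $\sigma\parallel A_0$. But $\xh\cdot\sigma=0$, while $\xh\cdot A_0\ne0$ for generic $\xh$. Hence $\sigma\equiv0$, which gives $(a^2-1)E^\infty\equiv0$ and contradicts \eqref{optical}.

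\medskip
\emph{Step 2. Reduction to an algebraic statement.}

Let $\mathcal L$ be the field generated over $\C$ by the coefficients of the linear forms $v\mapsto G$ and $v\mapsto\ov G$, together with all their derivatives. Its elements are quotients of analytic functions on $X$. Call a polynomial $Z\in\mathcal L[v]$ \emph{mobile} if it is irreducible, does not divide every component of $\nabla Z$, and divides each expression in \eqref{forms} with $n=\nabla Z$. Here $\nabla$ acts on $x$. Multiplying $Z$ by a nonzero element of the field does not affect this property. In Step 3 we show that no mobile polynomial exists.

Assuming this, we show that one thin set contains all $v$-patches, for almost every $v$. Fix a monomial order, and factor $R$ into its leading coefficient and monic irreducible factors $Z$. If $Z$ divides $\nabla Z$, then $\nabla Z=0$, because differentiation removes the leading monomial. Such a factor has constant coefficients and vanishes only for a null set of $v$.

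Every other factor $Z$ is coprime to one of the expressions \eqref{forms} with $n=\nabla Z$, which we call $Z'$. Then for each $j$ the ideal $(Z,Z')$ contains a nonzero polynomial not involving $v_j$. Hence there is a thin set $T$ outside which all the coefficients are analytic, the leading coefficient of $R$ is nonzero, and $Z(x,\cdot)$ and $Z'(x,\cdot)$ remain coprime. The set
\[
\{(x,v)\in(X\setminus T)\times\R^N:\ Z(x,v)=Z'(x,v)=0\}
\]
has dimension at most $3+(N-2)$. So its slice has area zero for almost every $v$.

Let $\Gamma$ be a $v$-patch. At almost every point of $\Gamma\setminus T$ where $Z(\cdot,v)$ vanishes, its tangential gradient vanishes too. There $\nabla Z$ is a complex multiple of $\nu$, so $Z'=0$. Since $R=0$ on $\Gamma$, the set $\Gamma\setminus T$ has area zero.

\medskip
\emph{Step 3. There is no mobile polynomial.}

Fix $\xh_0\in\Sp$. Let $\mathcal K$ be the field of germs of meromorphic functions of $(s,\xh)$ at $(0,\xh_0)$. We view its elements as functions on narrow truncated cones about the direction $\xh_0$. We have
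\[
\nabla=-s^2\xh\,\partial_s+s\nabla_{\Sp}\ \text{ on }\mathcal K,\quad \nabla w_1=ik(d_2-d_1)w_1,\quad \nabla w_2=ik(\xh-d_1)w_2 .
\]
The functions $w_1,w_2$ are algebraically independent over $\mathcal K$. Indeed, in a relation we may take the coefficients holomorphic and not all divisible by $s$. On a generic ray we would then obtain a nontrivial trigonometric sum in $r$ tending to zero, which is impossible. So \eqref{G} embeds $\mathcal L$ in the rational function field $\mathcal K(w_1,w_2)$.

Suppose that $Z$ is monic and mobile. Over $\mathcal K(w_1,w_2)$ it is a product of distinct monic irreducible factors $Z_i$, and $\nabla Z_i\ne0$ for some $i$. Since $\nabla Z\equiv(Z/Z_i)\nabla Z_i$ modulo $Z_i$, this factor is mobile over the larger field. By Gauss's lemma we may therefore assume that $Z$ is an irreducible element of $\mathcal K[w_1^{\pm1},w_2^{\pm1},v]$, and that the divisibility conditions hold in this ring. We distinguish two possibilities.

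\smallskip
\emph{First possibility: $Z$ contains at least two different monomials in $w_1,w_2$.}
Let $\mathcal K_0$ be the field of meromorphic germs in $\xh$. Let $\mathbb K$ be the field of Puiseux series in $s$ over the algebraic closure of $\mathcal K_0(v)$. It is algebraically closed and contains $\mathcal K(v)$. The operator $\nabla$ acts on it termwise and raises the order in $s$ by at least one. Thus
\begin{equation}\label{slow}
\nabla\omega/\omega=O(s)\qquad\text{for all }\omega\in\mathbb K\setminus\{0\}.
\end{equation}

In case (II), $Z$ has a root $w_2=\omega\in\mathbb K\setminus\{0\}$, which is simple by irreducibility. Differentiating the identity $Z(\omega)=0$ shows that the value of $\nabla Z$ at this root is a nonzero multiple of
\[
n=\xh-d-\nabla\omega/(ik\omega)=\xh-d+O(s).
\]
Hence $\Phi(P_1+\omega S,n)=\Phi(P_1+\omega^{-1}\ov S,n)=0$. One of $\omega$ and $\omega^{-1}$ has nonnegative order in $s$, and $S,\ov S=O(s)$. Setting $s=0$ gives $\Phi(P_1,\xh-d)=0$ for all $p$ and $\xh$, which contradicts \eqref{PhiP}.

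In case (I), take an edge of the Newton polygon of $Z$ with respect to $(w_1,w_2)$; the polygon may be a segment. Let $(\alpha,\beta)$ be a primitive integer vector along the edge. Complete $y:=w_1^\alpha w_2^\beta$ to a basis $y,t$ of the group of monomials, in such a way that $Z$ is a monomial times
\[
c_0(y)+tc_1(y)+t^2c_2(y)+\cdots,
\]
where $c_0$ has at least two terms. By the Newton--Puiseux theorem, $Z$ has a root $y=Y$ which is a Puiseux series in $t$ over $\mathbb K$ of order zero, with constant term $\omega\ne0$. The root is simple, and $\nabla$ acts termwise on such series. As before, the value of $\nabla Z$ at the root is a nonzero multiple of
\[
n=\xi-\nabla Y/(ikY),\qquad \xi:=\alpha(d_2-d_1)+\beta(\xh-d_1).
\]
By \eqref{slow}, $n$ reduces to $\xi$ when we set first $t=0$ and then $s=0$. After the substitution $y=Y$, the orders $o_1,o_2$ of $w_1,w_2$ in $t$ satisfy $\alpha o_1+\beta o_2=0$ and are not both zero.

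Suppose that $\beta\ne0$. Then $o_1\ne0$. So either the minimum or the maximum of $0,o_1,o_2$ is attained only once, and not by $o_2$. By \eqref{G}, the leading coefficient in $t$ of $G$ or of $\ov G$ is then a nonzero multiple of some $P_j$ or $\ov P_j$. We obtain $\Phi(P_j,\xi)=0$ or $\Phi(\ov P_j,\xi)=0$ identically in $v$ and $\xh$. By \eqref{PhiP}, $\xi\parallel d_j$ for all $\xh$, which is false.

Hence every edge has $\beta=0$, and we may assume that $Z$ does not involve $w_2$. Take a root $w_1=\omega\in\mathbb K\setminus\{0\}$, so that $n=d_2-d_1-\nabla\omega/(ik\omega)$. The terms of \eqref{forms} which are free of $w_2$ show that $\omega$ is a common root of the two quadratics
\[
\Phi(P_1+\omega P_2,n),\qquad \Phi(\omega\ov P_1+\ov P_2,n).
\]
So their resultant vanishes. Setting $s=0$, it vanishes for $n=d_2-d_1$ and all $v\in\C^N$. But for this $n$ and generic $v$, both quadratics have nonzero leading and constant coefficients, by \eqref{PhiP}. Rescaling $p_1$ rescales the roots of the first and leaves the second unchanged. So the resultant does not vanish identically, a contradiction.

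\smallskip
\emph{Second possibility: $Z\in\mathcal K[v]$, up to a monomial factor.}
Then $Z$ divides every coefficient, with respect to $w_1,w_2$, of the expressions \eqref{forms} with $n=\nabla Z$. Since $Z$ is coprime to a component of $\nabla Z$, there are a generic distant real point $x_0$ and a vector $v_0\in\C^N$ at which $Z=0$ and $\nabla Z\ne0$. For every $v\in\C^N$ near $v_0$, the equation $Z(\cdot,v)=0$ then defines a complex surface near $x_0$ with normal $n=\nabla Z$. All those coefficients vanish on it.

In case (I) we get $\Phi(P_j,n)=\Phi(\ov P_j,n)=0$ for $j=1,2$. For generic $v$, formula \eqref{PhiP} forces $n\parallel d_1$ and $n\parallel d_2$, which is impossible.

In case (II) we get
\begin{equation}\label{two}
\Phi(P_1,n)=\Psi(P_1,n)=0,\qquad \Phi(S,n)=\Psi(S,n)=0 .
\end{equation}
Take $p\cdot p\ne0$ and normalize $p\cdot p=1$. The first pair of equations has the four projective solutions
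\[
n=d\pm\sqrt{a^2-1}\,p,\qquad n=d\pm\sqrt{a^{-2}-1}\,q,
\]
and none of them is a null vector. So the surface is a piece of a complex plane, whose normal $n(p)$ is one of these four vectors.

This plane contains a real direction. Following it away from $D$, we continue the second pair of equations in \eqref{two} along the plane to infinity. Thus $\Phi$ and $\Psi$ vanish for the field $(E^\infty,\xh\times E^\infty)$ on an open part of the irreducible conic $\{\xh\in Q:\xh\cdot n(p)=0\}$, and so on all of it. Let $E_n$ and $E_\tau$ be the components of $E^\infty$ along the normalized vectors $n$ and $n\times\xh$. The two equations read $E_nE_\tau=0$ and $a^2E_\tau^2=E_n^2$. Therefore
\[
E^\infty(\xh;d,p)=0\qquad\text{whenever }\xh\cdot n(p)=0 .
\]
By analytic continuation this holds for all $p$ on the complex circle $p\cdot p=1$, $p\cdot d=0$. For generic $\xh$, the equation $\xh\cdot n(p)=0$ defines a line in the $p$-plane which misses the origin and meets the circle twice. The two intersection points are linearly independent. So $E^\infty(\cdot;d,\cdot)\equiv0$, contradicting \eqref{optical}.

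\medskip
\emph{Step 4. Conclusion.}

Let the surfaces $\Sigma_i$ cover $T$. Each of the conditions
\[
\Phi(F_v,\nu)=0\text{ on }\Sigma_i,\qquad \Im(\ov{e_v}\cdot h_v)=0\text{ on }\Sigma_i,\qquad h_v=ae_v\text{ on }\Sigma_i
\]
defines a real algebraic subset of $V$. Discard $v=0$ and those of these countably many subsets which are proper. For the remaining $v$, any such condition which $F_v$ satisfies on a carrier of a $v$-patch is satisfied there by all $F_u$. This gives (b) and, by continuity, the first assertion of (a).

Under the hypothesis of the second assertion, all $F_u$ satisfy the first two conditions on $\Gamma$. Lemma \ref{lem:lin} applies wherever $e_v\ne0$, and these points are dense in $\Gamma$ by (F2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid} for superpositions of two plane waves}

We first show that the set
\[
T_1:=\{x\in X:\ \text{for some }\nu\in\Sp,\ \Phi(F(x;d_1,p),\nu)=0\text{ for all }p\}
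\]
is thin. For real $p\perp d_1$ let $G=e^{-ikx\cdot d_1}F(x;d_1,p)$. The coefficients of $\Phi(G,n)$ and $\Phi(\ov G,n)$ with respect to $p$ are six quadratic forms in $n$. They have a common zero in $\C P^2$ exactly when a system of resultants vanishes. If $T_1$ is not thin, these resultants vanish identically, so there is a common zero $n$ at every point $x=r\xh$.

Fix $\xh\ne d_1$ and let $r\to\infty$. By \eqref{PhiP} we can normalize $n$ so that $n\to d_1$. Since $P(d_1,p)$ is real, its contribution cancels in the difference of the two forms:
\[
0=r\big(\Phi(G,n)-\Phi(\ov G,n)\big)=2i\Im(w_2c)+o(1),
\]
where
\[
c:=p\cdot(\xh\times E^\infty)+q\cdot E^\infty=E^\infty\cdot\big(p\times(\xh-d_1)\big).
\]
As $w_2$ runs around the unit circle, it follows that $c=0$.

Choose an orthonormal basis with $d_1=\mathbf e_3$. Let $\xh=(\sin\varphi,0,\cos\varphi)$, $\mathbf e_\varphi=(\cos\varphi,0,-\sin\varphi)$ and $p=(p',p'',0)$. Then
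\[
c=(1-\cos\varphi)\big(p''\,E^\infty\cdot\mathbf e_\varphi+p'\,E^\infty\cdot\mathbf e_2\big).
\]
Divide by $1-\cos\varphi$, take the coefficient of $p'p''$ and let $\varphi\to0$. We find
\[
\mathbf e_1\cdot E^\infty(d_1;d_1,\mathbf e_1)+\mathbf e_2\cdot E^\infty(d_1;d_1,\mathbf e_2)=0,
\]
which contradicts \eqref{optical}. Hence $T_1$ is thin.

Cover $T_1$ by surfaces $\Sigma_i$. They do not depend on $d_2$. Fix a nonzero field $F^0=(E^0,H^0)=F(\cdot;d_1,p^0)$. By (F2) and analyticity, its Cauchy data $(e^0,h^0)$ are nonzero almost everywhere on each $\Sigma_i$. Consider the following two conditions on $d\in\Sp$, in which $(E,H)=F(\cdot;d,p)$:
\begin{align}
(\nu\times E^0)\cdot(\nu\times H)+(\nu\times E)\cdot(\nu\times H^0)&=0\quad\text{on }\Sigma_i\text{ for all }p,\label{c1}\\
e^0\otimes h-h^0\otimes e&=0\quad\text{on }\Sigma_i\text{ for all }p.\label{c2}
\end{align}
By analyticity, each of them holds either for all $d$ or only on a null set. Take $d_2\ne\pm d_1$ outside these null sets, and take $v$ as in Lemma \ref{lem:pol}.

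Let $\Phi(F_\theta,\nu)=0$ on a smooth patch $\Gamma$. By Lemma \ref{lem:pol}, the quadratic form $u\mapsto\Phi(F_u,\nu)$ vanishes at each point of $\Gamma$. So $\Gamma\subset T_1$, and polarization gives \eqref{c1} for $d=d_2$ on every carrier. Then \eqref{c1} holds there for all $d$. At a point where $(e^0,h^0)\ne0$, this is a nontrivial linear relation satisfied by all the vectors $F(x;d,p)$. By Lemma \ref{lem:dipole}, $\Gamma$ cannot lie in $D^e$.

If $F_\theta$ satisfies $h=\eta'e$ on $\Gamma$ with $\eta'$ real and continuous, then so do all $F_u$, including $F^0$. Hence \eqref{c2} holds on every carrier for $d=d_2$, and therefore for all $d$. Since $h^0=\eta'e^0$ and $e^0\ne0$ almost everywhere on $\Gamma$, every $F(\cdot;d,p)$ satisfies $h=\eta'e$ on $\Gamma$. This proves (a). \qed

\subsection{Proof of Theorem \ref{thm:rigid} for a single plane wave}

Let $\ov F$ denote the holomorphic extension, from real $(x,d,p)$, of the conjugate of $F$. Let $\mathcal A$ be the set of pairs $(x,d)$ for which some $n\in\C P^2$ satisfies
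\[
\Phi(F,n)=\Psi(F,n)=\Phi(\ov F,n)=\Psi(\ov F,n)=0\qquad\text{for all }p .
\]
Here $d\in Q$, and $x$ ranges over a small complex ball about a point of $X$, or over the complex far zone
\[
\Omega:=\{(r,\xh):\ r\in\C,\ |r|>r_0,\ \xh\in U\}.
\]
In each case $\mathcal A$ is a complex analytic set, defined by resultants. Let $\mathcal Z$ be the union of its components of codimension one.

\medskip
\emph{Step 1. An estimate in the far zone.}
For $d\in Q$, no $n\ne0$ satisfies $\Phi(P,n)=\Psi(P,n)=0$ for all $p$. Indeed, \eqref{PhiP} would give $n\parallel d$, whereas $\Psi(P,d)=(a^2-1)\,p\cdot p$ for $p\cdot d=0$. So the function
\[
d\mapsto\min_{|n|=1}\ \max_{|p|=1}\big(|\Phi(P(d,p),n)|+|\Psi(P(d,p),n)|\big)
\]
is positive, continuous and semialgebraic on $Q$. It is therefore bounded below by $c|d|^{-m}$ for some $c,m>0$ \cite[Proposition 2.6.2]{BCR}. Applying \eqref{far} to $F$ and to $\ov F$, we find that on $\mathcal A$
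\[
\big|e^{\pm ik(r-x\cdot d)}\big|\,|r|^{-1}e^{C|d|}\ge1
\]
for both signs, with a larger constant $C$. In other words,
\begin{equation}\label{strip}
k\,|\Im(r-r\xh\cdot d)|+\log|r|\le C|d|\qquad\text{on }\mathcal A\cap(\Omega\times Q).
\end{equation}
In particular the resultants do not all vanish identically. Since $X$ is connected, $\mathcal A$ has positive codimension everywhere.

\medskip
\emph{Step 2. The hypersurface $\mathcal Z$ does not depend on $d$.}
Fix a line $d=d_0+t\zeta$, $t\in\C$, in $Q$. Let $\mathcal Z_x$ be the set of $t$ with $(x,d_0+t\zeta)\in\mathcal Z$. We shall twice use a classical fact: the maximum of a continuous plurisubharmonic function over the roots of a Weierstrass polynomial is plurisubharmonic in the parameters.

Let $\xh$ lie in a small open subset of $U$ on which $|\xh\cdot\zeta|\ge c>0$. Let $|r|\ge r_1$ and $t\in\mathcal Z_{(r,\xh)}$. If $r_1$ is large, then $|t|$ is large by \eqref{strip}. By the same estimate, $W:=rt\,\xh\cdot\zeta$ satisfies
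\[
|\Im W|\le C(|r|+|t|)\le|W|/2,\qquad\text{so}\qquad \Re W^2\ge c'|r|^2|t|^2 .
\]
For fixed $\xh$ put
\[
g(r):=\inf\{\Re W^2:\ t\in\mathcal Z_{(r,\xh)}\}\in(0,+\infty].
\]
The lower bound just obtained shows that $g$ is lower semicontinuous. The fibres are discrete, because they omit $t=0$. So near a point where $g$ is finite, it is a minimum over the roots of finitely many Weierstrass polynomials. Thus $g$ is superharmonic or identically $+\infty$.

Since $g(r)\ge c'|r|^2$, the minimum principle on large annuli gives $g(r)\ge M\log(|r|/r_1)$ for every $M>0$. Hence $g\equiv+\infty$ on $|r|>r_1$. This means that $\mathcal Z_x$ is empty for all $x$ in a nonempty open subset of $\Omega$.

We now spread this conclusion by an argument of Hartogs. Let $B$ be $\Omega$ or one of the complex balls, and suppose that $\mathcal Z_x$ is empty on a nonempty open subset of $B$. The set $B_0:=\{x\in B:0\in\mathcal Z_x\}$ is then a proper analytic subset. The function
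\[
x\mapsto\sup\{-\log|t|:\ t\in\mathcal Z_x\}
\]
is plurisubharmonic on the connected set $B\setminus B_0$, and it equals $-\infty$ on an open subset. So it is identically $-\infty$, and $\mathcal Z_x$ is empty for all $x\notin B_0$. Passing from $\Omega$ along chains of overlapping balls, we obtain this for every ball.

The set $\{(x,t):t\in\mathcal Z_x\}$ is empty or of pure codimension one, and it lies in $B_0\times\C$. It is therefore a union of irreducible components of $B_0\times\C$. So every $\mathcal Z_x$ is either empty or all of $\C$. As the line was arbitrary, $(x,d)\in\mathcal Z$ implies $\{x\}\times Q\subset\mathcal Z$.

\medskip
\emph{Step 3. Conclusion.}
The set $T_2:=\{x\in X:\{x\}\times Q\subset\mathcal A\}$ is thin. By Step 2, the real points of $\mathcal A$ outside $T_2\times\Sp$ lie in components of codimension at least two. They form a subset of $X\times\Sp$ of dimension at most three, whose slice has area zero for almost every $d$.

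Cover $T_2$ by surfaces $\Sigma_i$. The condition that $F(\cdot;d,p)$ satisfies $h=ae$ on $\Sigma_i$ for all $p$ holds either for all $d$ or only on a null set. Take $d$ outside all these null sets, and take $p$ as in Lemma \ref{lem:pol}.

Suppose that $F_\theta$ satisfies $h=ae$ almost everywhere on $\Gamma$. By Lemma \ref{lem:pol}, so do the fields of all polarizations with direction $d$, and so do their conjugates. Hence $\Gamma\times\{d\}\subset\mathcal A$, and $\Gamma\setminus T_2$ has area zero. On the carriers of $\Gamma$, oriented as $\Gamma$ is, the condition $h=ae$ holds for the direction $d$ and therefore for all directions. This proves (b). \qed

\section{Applications of the Rigidity Principle}\label{sec4}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Let $\theta$ satisfy the conclusions of Lemma \ref{lem:cont} and Theorem \ref{thm:rigid}, with nonzero incident field. Let $(D',\lambda')$ produce the same far-field pattern as $(D,\lambda)$. Denote its total field by $F'$ and put $\eta'=\lambda'/k$. By Rellich's lemma \cite{CK}, $F'=F_\theta$ in the unbounded component $D_\infty$ of $\R^3\setminus(\ov D\cup\ov{D'})$.

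\medskip
\emph{Step 1. We have $D'\subset D$.}
Otherwise $D_\infty$ is a proper subset of the connected set $D^e$, so it has a boundary point in $D^e$. This point lies on $\partial D'$, and near it the exterior side of $\partial D'$ belongs to $D_\infty$. Hence $F_\theta$ satisfies $h=\eta'e$ on a patch in $D^e$.

In case (I) we may take the patch smooth, and this contradicts Theorem \ref{thm:rigid}(a). In case (II), Theorem \ref{thm:rigid}(b) shows that all $F(\cdot;d,p)$ satisfy $h=ae$ on the patch, and this contradicts Lemma \ref{lem:dipole}.

If $D'=D$ in case (I), then $(\lambda-\lambda')e=0$ on $\partial D$. By (F2) and (F3), $e\ne0$ on a dense subset of the part of $\partial D$ where both pairs are smooth. So $\lambda'=\lambda$. This proves Theorem \ref{thm1}(i).

It remains to exclude $D'\subsetneq D$ when $\eta'$ is real. Here $F'$ need not be analytic across $\partial D'$, so Theorem \ref{thm:rigid} cannot be applied to all of $\partial D'$. We shall instead merge the competitors belonging to different parameters.

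\medskip
\emph{Step 2. The competitors fall into countably many types.}
Consider cylinders $\{(y,t)\in\R^2\times\R:\ |y|<\rho,\ |t|<2b\}$, with $\rho,b$ rational and with Cartesian coordinates taken from a countable dense family. A \emph{chart} is such a cylinder together with a lift to $X$ of its top part $\{t>b\}$. There are countably many charts.

For a chart, let $f_*(y)$ be the infimum of those $t_0\in(-2b,b]$ for which the lift continues down the segment $\{y\}\times(t_0,2b)$. The function $f_*$ is upper semicontinuous, and the lift extends to the open set $\{t>f_*(y)\}$. A \emph{terminal surface} is the graph of $f_*$ over a rational disc on which $f_*$ is smooth and $|f_*|<b$. There are countably many terminal surfaces, and they do not depend on $\theta$.

In case (I) we discard some further parameters. Fix $d_2$ and a terminal surface $\Sigma$. The vectors $v\in V$ for which $F_v$ extends continuously to $\Sigma$ from above form a subspace, which we discard if it is proper. If it is all of $V$, we discard those of the sets
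\[
\{v:\ \Phi(F_v,\nu)=0\text{ on }\Sigma\},\qquad\{v:\ \Im(\ov{e_v}\cdot h_v)=0\text{ on }\Sigma\}
\]
which are proper. By Lemma \ref{lem:lin} and (F2), the remaining parameters have the following property.
\begin{enumerate}
\item[(T)] If $F_\theta$ extends continuously to a terminal surface and satisfies $h=\eta'e$ there, with $\eta'$ real and continuous, then the same is true of the fixed field $F^0=F(\cdot;d_1,p^0)$.
\end{enumerate}

Now let $D'\subsetneq D$ be a competitor for $\theta$. Choose finitely many cylinders whose concentric halves cover $\partial D'$, such that in each of them $D'=\{t<f(y)\}$ with a Lipschitz function $f$ satisfying $|f|<b$. The field $F'$ continues $F_\theta$ to the connected exterior of $D'$. By Lemma \ref{lem:cont} and the monodromy theorem, the simply connected set $\{t>f(y)\}$ has a lift to $X$ on which $F_\theta=F'$. This turns each cylinder into a chart, with $f\ge f_*$.

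Choose an integer $L$ which bounds the Lipschitz constants and satisfies $1/L\le\eta'\le L$. The exterior of $D'$ is connected and meets both $D$ and $D^e$, so it meets $\partial D$. Choose a rational open ball $B$ which meets $\partial D$ and whose double $2B$ is disjoint from $D'$. The finite set of charts, the number $L$ and the ball $B$ form the \emph{type} of the competitor.

There are countably many types. So it suffices to show that the set $A$ of remaining parameters which have a competitor of a given type is null.

\medskip
\emph{Step 3. Merging competitors of the same type.}
Let $\theta_1,\dots,\theta_J\in A$, with competitors $(D_j,k\eta_j)$ and total fields $F_j$. Put $\widehat D:=D_1\cup\dots\cup D_J$. Its boundary is covered by the cylinders, and in each of them it is the graph of $f:=\max_jf_j$. So $\widehat D$ is a Lipschitz open set, and the area of its boundary is bounded in terms of the type. By (F1), each $F_j$ has Cauchy data in $L^2(\partial\widehat D)$, given by vertical limits.

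We claim that at almost every point of $\partial\widehat D$ there is a number $\widehat\eta\in[1/L,L]$ such that all the $F_j$ satisfy $h=\widehat\eta e$.

Work in one chart. For almost every $y$, all the $f_j$ are differentiable at $y$, and those with $f_j(y)=f(y)$ have the same gradient as $f$. In case (I) we may also assume that all $f_j$ and $\eta_j$ are smooth near $y$. The set $M:=\{y:f(y)=f_*(y)\}$ is closed.

Suppose that $y\notin M$, and choose $j$ with $f_j(y)=f(y)$. Over the open set $\{f_j>f_*\}$, the graph of $f_j$ is a countable union of patches in $X$, on which $F_{\theta_j}$ satisfies $h=\eta_je$. By Theorem \ref{thm:rigid}, every $F_{\theta_i}$ satisfies the same condition there. This holds almost everywhere, and in case (I) at all smooth points. Since $F_i=F_{\theta_i}$ above the graph of $f$, we can take $\widehat\eta=\eta_j$.

Suppose that $y\in M$. Then $f_j(y)=f(y)$ for all $j$. In case (II) every $F_j$ satisfies $h=ae$ there by its own boundary condition. In case (I) there are two subcases.

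If $y$ is a boundary point of $M$, choose $y_n\to y$ with $y_n\notin M$ and $f(y_n)=f_j(y_n)$ for one fixed $j$. We have just seen that each $F_i$ satisfies the boundary condition of $D_j$ at $(y_n,f_j(y_n))$. By (F3) we can pass to the limit, and $\widehat\eta=\eta_j$ works at $y$.

If $y$ is an interior point of $M$, all the boundaries $\partial D_j$ share a terminal surface near $(y,f(y))$. By (T), the field $F^0$ satisfies $h=\eta_je$ on it for every $j$. Its Cauchy data are nonzero on a dense subset, by (F2). So the continuous functions $\eta_j$ coincide there. This proves the claim.

\medskip
\emph{Step 4. The set $A$ is null.}
By Step 3, every linear combination $F=\sum_jc_jF_j$ solves the scattering problem for $(\widehat D,k\widehat\eta)$. Put $K:=\ov D\setminus2B$, which contains $\partial\widehat D$. Lemma \ref{lem:est} gives
\[
|F^{sc}(x)|\le C\sup_K|F^{in}|\qquad\text{for }x\in B,
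\]
where $C$ depends on the type but not on $J$, $\theta_j$ or $c_j$.

On the other hand, $F$ is continuous in $B$, and in $D^e$ it is the total field of the true scatterer. Fix a Lebesgue point $x\in\partial D\cap B$ of $\nu$ and $\eta$. Then $F$ satisfies $h=\eta e$ at $x$. Let $\ell$ be a tangential component of $h-\eta e$ at $x$, regarded as a nonzero linear form on $\C^6$. We obtain
\[
|\ell(F^{in}(x))|=|\ell(F^{sc}(x))|\le C'\sup_K|F^{in}| .
\]
By Lemma \ref{lem:dipole}, $A$ is a null set. This completes the proofs of Theorems \ref{thm1} and \ref{thm2}. \qed

\subsection{Remarks and Corollaries}

When the true obstacle is a ball there are no exceptional waves, and the competitor need not be a ball.

\begin{corollary}
Let $\lambda>0$ be a constant with $\lambda\ne k$. A ball with impedance $\lambda$ is determined, among all obstacles with this impedance, by the electric far-field pattern of any one nonzero plane wave {\rm(II)}.
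\end{corollary}

\begin{proof}
By Theorem \ref{thm2}, some plane wave has this property. Every other one is a scalar multiple of its image under a rotation about the center of the ball.
\end{proof}

\begin{remark}\rm
Theorem \ref{thm1} does not extend to all nonzero incident fields. Illuminate a ball of radius $r_0$ and constant impedance $\lambda>0$ by the Herglotz field $j_n(kr)\,\xh\times\nabla_{\Sp}Y_n$, where $Y_n$ is a spherical harmonic of degree $n$. The total field is $r^{-1}\psi(r)\,\xh\times\nabla_{\Sp}Y_n$, and on a sphere \eqref{bc} reads $\psi'+i\lambda\psi=0$. The Wronskian $\Im(\ov\psi\psi')$ is a negative constant. So every concentric ball of radius $r>r_0$ gives the same far-field pattern with the admissible impedance $i\psi'(r)/\psi(r)$. This impedance is real at the critical points of $|\psi|$. For large $n$ there are infinitely many such points, because $\psi$ has nonzero incoming and outgoing parts.
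\end{remark}

\begin{remark}\rm
We have not decided whether the exceptional sets in Theorems \ref{thm1} and \ref{thm2} can contain nonzero waves. The hypothesis $\lambda\ne k$ in Theorem \ref{thm2} enters because, for $\lambda=k$, plane waves of both polarizations satisfy \eqref{bc} on their own wave fronts; Theorem \ref{thm1} has no such restriction. We also leave open whether Theorem \ref{thm1}(ii) holds for complex $\lambda'$, and whether a single plane wave suffices when the impedance is unknown.
\end{remark}

\end{document}
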